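\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[cm,headings]{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\E{\mathbb E}
\newcommand\Prob{\mathbb P}
\newcommand\M{\mathcal M}
\newcommand\al{\alpha}
\newcommand\om{\omega}
\newcommand\ve{\varepsilon}
\newcommand\la{\lambda}
\newcommand\one{\mathbf 1}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\tn[1]{|\mkern-1.5mu|\mkern-1.5mu|#1|\mkern-1.5mu|\mkern-1.5mu|}
\newcommand\WG{(\mathrm{WG}_\om)}
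\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\mesh}{mesh}

\begin{document}
\title[On the exact range of Whitney-type extension theorems]{On the exact range of Whitney-type extension theorems on Banach spaces for $C^{1,\om}$ and $C^{1,+}$-smooth functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Banach spaces $X$ and all moduli $\om\ne0$ for which the Whitney--Glaeser extension theorem for $C^{1,\om}$-smooth functions is true.
It holds if and only if, for some $0<\al\le1$, the space can be renormed to have modulus of smoothness of power type $1+\al$ and $\om$ is of upper type $\al$.
For concave $\om$ the same condition is equivalent to extendability from open convex sets, and to a finiteness principle.
We also describe the extendable jets by a martingale inequality, with no assumption on the space or on the modulus.
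Further, all $C^{1,+}$-smooth functions extend from a slab exactly when $X$ has a renorming of power type $2$, whereas they always extend from the unit ball of $C(K)$.
This answers three questions of M.~Johanis, V.~Kryštof, and L.~Zajíček, and a part of a fourth.
\end{abstract}
\maketitle

\section{Introduction}

Infinite-dimensional versions of the Whitney--Glaeser extension theorem \cite{Gl} begin with Wells \cite{We}.
The most general ones for $C^{1,\om}$ and $C^{1,+}$-smooth functions are due to Azagra and Mudarra \cite{AM} and to Johanis, Kryštof, and Zajíček \cite{JKZ}.
They place hypotheses on the space and on the modulus.
Here we find the exact hypotheses (Theorems~\ref{t:main} and~\ref{t:plus}) and prove an extension criterion which needs none (Theorem~\ref{t:trace}).
This settles the questions in \cite[Remarks~46, 53, 59]{JKZ} and the question about balls in \cite[Remark~60]{JKZ}.
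The question about bounded convex sets in the last remark is answered only partly.

The statements use the following notions.

\begin{definition}
Let $X$ be a normed linear space.
\begin{enumerate}[(i)]
\item
$\M$ is the set of \emph{moduli}: non-decreasing functions $\om\colon[0,+\infty)\to[0,+\infty)$ with $\om(0)=\om(0+)=0$.
A modulus is of \emph{upper type} $\al$ if there is $C\ge1$ such that $\om(\la t)\le C\la^\al\om(t)$ for all $t\ge0$ and $\la\ge1$.
Two moduli are \emph{equivalent} if each is majorised by a multiple of the other.
\item
For a mapping $g$ put $\om_g(t)=\sup\{\norm{g(x)-g(y)};\ \norm{x-y}\le t\}$.
A Fréchet differentiable real function $f$ on an open set $U\subset X$ belongs to $C^{1,\om}(U)$ if $\om_{Df}\le C\om$ for some $C$, and to $C^{1,+}(U)$ if $Df$ is uniformly continuous.
We write $C^{1,\al}$ when $\om(t)=t^\al$.
\item
A \emph{jet} on a non-empty set $E\subset X$ is a pair $f\colon E\to\R$, $G\colon E\to X^*$.
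We put $P_z(x)=f(z)+\langle G(z),x-z\rangle$ for $z\in E$.
An \emph{extension of the jet} is a function $F$ on $X$ with $F=f$ and $DF=G$ on $E$.
The jet satisfies $\WG$ if there is $M>0$ such that for all $x,y\in E$
\[
\norm{G(y)-G(x)}\le M\om(\norm{y-x}),\qquad|f(y)-P_x(y)|\le M\om(\norm{y-x})\norm{y-x}.
\]
\item
$X$ is \emph{$p$-smoothable} if some equivalent norm on $X$ has modulus of smoothness of power type $p$.
\end{enumerate}
\end{definition}

By \cite[Theorem~2]{JKZ}, condition $\WG$ characterises the extendable jets when $X$ is $2$-smoothable and $\om$ is concave.
Our main result gives the full range of that theorem.

\begin{theorem}\label{t:main}
Let $X\ne\{0\}$ be a Banach space and let $\om\in\M$ be not identically zero.
The following statements are equivalent:
\begin{enumerate}[(i)]
\item There is $\al\in(0,1]$ such that $X$ is $(1+\al)$-smoothable and $\om$ is of upper type $\al$.
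\item Every jet satisfying $\WG$ has an extension in $C^{1,\om}(X)$.
\item For every jet $(f,G)$ satisfying $\WG$, the function $f$ has an extension in $C^{1,\om}(X)$, with no condition on its derivative.
\end{enumerate}
They imply that $\om$ is equivalent to a concave modulus.
If $\om$ is concave, they are also equivalent to each of the following:
\begin{enumerate}[(i)]
\setcounter{enumi}{3}
\item For every open quasiconvex $U\subset X$, every $f\in C^{1,\om}(U)$ has an extension in $C^{1,\om}(X)$.
\item The same holds for every open convex $U\subset X$.
\item There is $k\in\N$ such that a jet has an extension in $C^{1,\om}(X)$ whenever each of its restrictions to at most $k$ points has an extension $F$ with $\om_{DF}\le\om$.
\end{enumerate}
\end{theorem}

\begin{remark}
(a)
The implication (i)$\Rightarrow$(ii) is essentially \cite[Theorem~1.9]{AM}, where $t^\al/\om(t)$ is assumed to be non-decreasing; cf.\ \cite[Remark~37]{JKZ}.
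The same hypothesis is used for convex extensions in \cite{DM}.
The implication (iii)$\Rightarrow$(iv) comes from \cite{JKZ}.
What is new is the necessity of (i).

(b)
It was known that super-reflexivity is necessary \cite[Section~6]{ALM}.
For $\om(t)=t^\al$, the implications (iii)$\Rightarrow$(i) and (iv)$\Rightarrow$(i) are in \cite[Remarks~49, 64]{JKZ}.
These arguments produce one smooth bump function, which for general $\om$ is not enough (Example~\ref{ex:bump}).
The implication (v)$\Rightarrow$(i) appears to be new even for $\om(t)=t$.
For negative results on vector-valued and higher-order extensions see \cite{Jo}.

(c)
Whether $\om$ must be equivalent to a concave modulus is the question in \cite[Remark~46(b)]{JKZ}.
\end{remark}

Statement (vi) shows that outside the range (i) extendability cannot be tested on a bounded number of points.
The next theorem gives a test which is always valid.
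A \emph{walk from $E$} is a sequence $\xi=(\xi_0,\dots,\xi_n)$, $n\ge1$, of $X$-valued random variables on a finite probability space such that $\xi_0\in E$ and $\E(\xi_k\mid\xi_0,\dots,\xi_{k-1})=\xi_{k-1}$ for $k\ge2$.
So the first step is arbitrary and the others are martingale steps.
For any finite sequence of random vectors put
\[
\Delta_k\xi=\xi_k-\xi_{k-1},\qquad\cost_\om\xi=\E\sum_{k=1}^n\norm{\Delta_k\xi}\,\om(\norm{\Delta_k\xi}).
\]

\begin{theorem}\label{t:trace}
Let $X$ be any normed linear space and $\om\in\M$ any modulus.
A jet on $E\subset X$ has an extension $F\in C^{1,\om}(X)$ if and only if there is $K>0$ such that
\begin{equation}\label{e:trace}
\E P_{\xi_0}(\xi_1)-\E P_{\eta_0}(\eta_1)\le K(\cost_\om\xi+\cost_\om\eta)
\end{equation}
for all walks $\xi$, $\eta$ from $E$ whose last terms have the same distribution.
In this case $F$ can be chosen with $\om_{DF}\le8K\om$.
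Consequently, a jet has an extension in $C^{1,+}(X)$ if and only if \eqref{e:trace} holds for some $\om\in\M$.
\end{theorem}

For non-random walks with one step, \eqref{e:trace} is essentially condition $(mg^{1,\om})$ of \cite{AM}.
A related duality for $C^{1,1}(\R^d)$, in terms of a common majorant of two measures in the convex order, is due to Bołbotowski and Bouchitté \cite{BB}.

In \cite[Theorem~52, Corollary~57(a)]{JKZ} extension theorems for the class $C^{1,+}$ are proved in $2$-smoothable spaces, and \cite[Remarks~53, 59]{JKZ} ask whether this assumption can be weakened.
It cannot, even for a slab.

\begin{theorem}\label{t:plus}
For a Banach space $X$ and $e^*\in X^*$ of norm one, the following statements are equivalent:
\begin{enumerate}[(i)]
\item $X$ is $2$-smoothable.
\item If a jet $(f,G)$ satisfies $\WG$ for some concave $\om\in\M$, then $f$ has an extension in $C^{1,+}(X)$.
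\item For every open quasiconvex $U\subset X$, every $f\in C^{1,+}(U)$ has an extension in $C^{1,+}(X)$.
\item The same holds for the single set $U=\{x\in X;\ |e^*(x)|<1\}$.
\end{enumerate}
\end{theorem}

The hypothesis on the jet in (ii) is the one used in \cite[Theorem~52]{JKZ}, by \cite[Lemma~50]{JKZ}.
Bounded sets behave differently: on balls, super-reflexivity is not needed at all.

\begin{theorem}\label{t:bounded}
\hfill
\begin{enumerate}[(a)]
\item
Let $X=C_0(L)$ with the supremum norm, where $L$ is a locally compact Hausdorff space.
Then every $C^{1,+}$-smooth function on the open unit ball has a Lipschitz extension in $C^{1,+}(X)$.
\item
If a Banach space $X$ contains $\ell_1^n$'s uniformly, then there are a bounded open convex $U\subset X$ and $f\in C^{1,1}(U)$ which has no extension in $C^{1,+}(X)$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:prelim} collects the known facts we need.
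Section~\ref{sec:basic} contains the main tool, Proposition~\ref{p:main}, which derives statement (i) of Theorem~\ref{t:main} from a martingale inequality.
Theorems~\ref{t:main} and~\ref{t:trace} are proved in Section~\ref{sec:om}, and Theorems~\ref{t:plus} and~\ref{t:bounded} in Section~\ref{sec:plus}.
The question we leave open is stated in Remark~\ref{r:open}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation and properties of moduli}

All spaces are real, $B_X$ is the closed unit ball, and $U(x,r)$ is an open ball.
A set is \emph{quasiconvex} if, for some $c$, any two of its points $x,y$ are joined in it by a curve of length at most $c\norm{x-y}$.
A norm has \emph{modulus of smoothness of power type $p$} if $\norm{x+h}+\norm{x-h}-2\le C\norm h^p$ for some $C$, all unit vectors $x$, and all $h$.
For $1<p\le2$ it is well known that a Banach space is $p$-smoothable as soon as a closed subspace of finite codimension is.

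We use the following facts without reference; see \cite[Section~2]{JKZ}.
A concave modulus $\om$ is continuous and sub-additive, and $\om(t)/t$ is non-increasing.
For such $\om$, the class $C^{1,\om}$ and condition $\WG$ are unchanged by equivalent renormings.
If $g$ is uniformly continuous on a convex set, then $\om_g$ is a sub-additive modulus.
If $F$ is $C^{1,+}$-smooth on an open convex set, then
\begin{equation}\label{e:Taylor}
|F(y)-F(x)-DF(x)[y-x]|\le\norm{y-x}\,\om_{DF}(\norm{y-x}).
\end{equation}

\begin{fact}\label{f:concave}
A modulus of upper type $1$, in particular a sub-additive modulus, is equivalent to a concave one.
\end{fact}
\begin{proof}
The function $\tilde\om(t)=\inf_{s>0}(1+t/s)\om(s)$ is concave and non-decreasing, and $\om/C\le\tilde\om\le2\om$.
\end{proof}

\begin{fact}\label{f:open}
Let $U\subset X$ be open and convex, and let $\om\ne0$ be a concave modulus.
\begin{enumerate}[(i)]
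\item If every $f\in C^{1,\om}(U)$ has an extension in $C^{1,\om}(X)$, then there is $K$ such that every $f$ with $\om_{Df}\le\om$ has an extension $F$ with $\om_{DF}\le K\om$.
\item If every $f\in C^{1,+}(U)$ has an extension in $C^{1,+}(X)$, then there is $K$ such that the extension $F$ can always be chosen with $\om_{DF}(1)\le K\om_{Df}(1)$.
\end{enumerate}
\end{fact}
\begin{proof}
Modulo continuous affine functions, $C^{1,\om}(U)$ and $C^{1,+}(U)$ are Banach spaces under the norms $\sup_{t>0}\om_{Df}(t)/\om(t)$ and $\om_{Df}(1)$, respectively.
Indeed, if a Cauchy sequence $(f_n)$ is normalised so that $f_n$ and $Df_n$ vanish at a fixed point, then it converges to some $f$, together with the derivatives, uniformly on bounded subsets of $U$, and hence in norm.
In the second case $Df$ is uniformly continuous because $\om_{Df}(t)\le\om_{Df_n}(t)+\om_{D(f-f_n)}(1)$ for $t\le1$.
The same is true for $X$ in place of $U$.
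Now apply the open mapping theorem to the restriction operator.
\end{proof}

\subsection{Semiconvex functions and known extension results}

A function $h$ on $X$ is \emph{$\om$-semiconvex} if for all $x,y\in X$ and $\la\in[0,1]$
\[
h(\la x+(1-\la)y)\le\la h(x)+(1-\la)h(y)+\la(1-\la)\norm{x-y}\,\om(\norm{x-y}).
\]
It is \emph{$\om$-semiconcave} if $-h$ is $\om$-semiconvex.
We need Kryštof's insertion theorem \cite[Corollary~3.2]{Kr}; for the constant see \cite[Remark~32(b)]{JKZ}.

\begin{theorem}\label{t:insert}
Let $X$ be a normed linear space and $\om\in\M$.
If $h\le H$ are continuous on $X$, $h$ is $\om$-semiconvex, and $H$ is $\om$-semiconcave, then there is a differentiable $F$ with $h\le F\le H$ and $\om_{DF}\le4\om$.
\end{theorem}

\begin{lemma}[{\cite[Lemmata~19, 35, 38, 41]{JKZ}}]\label{l:known}
Let $X$ be a Banach space and $\om\in\M$.
\begin{enumerate}[(i)]
\item Let $U\subset X$ be open and quasiconvex.
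Every $f\in C^{1,+}(U)$ lies in $C^{1,\sigma}(U)$ for some concave $\sigma\in\M$.
If $f\in C^{1,\om}(U)$, then $(f,Df)$ satisfies $\WG$.
\item If the norm has modulus of smoothness of power type $1+\al$, $0<\al\le1$, then its derivative exists and is $\al$-Hölder on the unit sphere.
\item Let $\om$ be concave and $\nu(x)=\int_0^{\norm x}\om$.
If a jet on $E$ satisfies $\WG$ with constant $M$, then $P_y(x)-6M\nu(x-y)\le P_z(x)+6M\nu(x-z)$ for all $y,z\in E$ and $x\in X$.
\end{enumerate}
\end{lemma}

\subsection{Martingales}

A martingale is always a finite sequence $\xi=(\xi_0,\dots,\xi_n)$ on a finite probability space whose points have positive mass, with a filtration $(\mathcal F_k)$.
It \emph{starts at $x$} if $\xi_0=x$ identically.
We put
\[
\len\xi=\E\sum_k\norm{\Delta_k\xi},\qquad\cost_\al\xi=\E\sum_k\norm{\Delta_k\xi}^{1+\al},
\]
and $\mesh\xi$ denotes the largest value taken by the variables $\norm{\Delta_k\xi}$.
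Let $F$ be $C^{1,+}$-smooth on an open convex set containing the values of $\xi$.
Since $\E\,DF(\xi_{k-1})[\Delta_k\xi]=0$, summing \eqref{e:Taylor} over the steps gives
\begin{equation}\label{e:mart}
|\E F(\xi_n)-\E F(\xi_0)|\le\cost_{\om_{DF}}\xi.
\end{equation}

\section{Basic lemmata and a proposition}\label{sec:basic}

Envelopes over martingales, as in the first lemma, are a classical device; cf.\ Pisier's renorming theorem \cite{Pi}.

\begin{lemma}\label{l:env}
Let $X$ be a normed linear space, $w\colon X\to\R$, $\om\in\M$, $K>0$, and
\[
h(x)=\inf\{\E w(\xi_n)+K\cost_\om\xi;\ \xi\text{ is a martingale starting at }x\}.
\]
If $h$ is bounded on bounded sets, then it is continuous and $2K\om$-semiconvex.
\end{lemma}
\begin{proof}
Start at $\la x+(1-\la)y$ and step to $x$ with probability $\la$ and to $y$ otherwise.
This step costs at most $2\la(1-\la)\norm{x-y}\,\om(\norm{x-y})$.
Continuing with nearly optimal martingales from $x$ and $y$, we get the semiconvexity.
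If $0<\norm{y-x}=\la\le1$, write $y=\la z+(1-\la)x$ with $\norm{z-x}=1$.
Then $h(y)-h(x)\le\la\bigl(h(z)-h(x)+2K\om(1)\bigr)$, so $h$ is locally Lipschitz.
\end{proof}

\begin{lemma}\label{l:sample}
Let $X$ be a normed linear space, $R>0$, and $\psi\colon[0,+\infty)\to[0,+\infty]$ with $\psi(0)=0$.
Suppose that every martingale $\xi$ in $X$ starting at $0$ satisfies
\[
\Prob(\norm{\xi_n}\ge R)\le\tfrac12+\E\sum_k\psi(\norm{\Delta_k\xi}).
\]
Then for every such $\xi$ there is a martingale $\xi'$ starting at $0$, with the same last term, such that $\mesh\xi'\le R+\mesh\xi$ and
\[
\len\xi'\le3R+4R\,\E\sum_k\psi(\norm{\Delta_k\xi})+\E\sum_k\norm{\Delta_k\xi}\one_{\{\norm{\Delta_k\xi}>R\}}.
\]
\end{lemma}
\begin{proof}
Put $T_0=0$.
Let $T_i$ be the least $k>T_{i-1}$ with $\norm{\xi_k-\xi_{T_{i-1}}}\ge R$, or $T_i=n$ if there is none.
Then $T_n=n$, and $\xi_i'=\xi_{T_i}$, $0\le i\le n$, is a martingale by optional sampling.
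Let $A_0$ be the whole probability space, $A_i=\{\norm{\Delta_i\xi'}\ge R\}$, and $J=\sum_{i=1}^n\one_{A_i}$.

The martingale starting at $0$ with steps $\one_{\{T_{i-1}<k\le T_i\}}\Delta_k\xi$ ends at $\Delta_i\xi'$.
It vanishes outside $A_{i-1}$, so it remains a martingale after conditioning on $A_{i-1}$, if this set is non-empty.
The assumption therefore gives
\[
\Prob(A_i)\le\tfrac12\Prob(A_{i-1})+\E\sum_{T_{i-1}<k\le T_i}\psi(\norm{\Delta_k\xi}).
\]
Summing over $i$ we obtain $\E J\le1+2\E\sum_k\psi(\norm{\Delta_k\xi})$.
On $A_i$ we have $\norm{\Delta_i\xi'}\le R+\norm{\Delta_{T_i}\xi}$, and along each path at most one non-zero step of $\xi'$ is shorter than $R$.
This gives the bound on the mesh, and also
\[
\sum_i\norm{\Delta_i\xi'}\le R+2RJ+\sum_k\norm{\Delta_k\xi}\one_{\{\norm{\Delta_k\xi}>R\}}.\qedhere
\]
\end{proof}

The next lemma is a variant of Pisier's martingale characterisation of $p$-smoothability, and part (c) adapts his sub-multiplicativity argument \cite{Pi}.
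We prove it in the form we need.

\begin{lemma}\label{l:crit}
Let $X$ be a Banach space and $0<\al\le1$.
Each of the following conditions, in which $\xi$ ranges over martingales in $X$ starting at $0$, implies that $X$ is $(1+\al)$-smoothable.
\begin{enumerate}[(a)]
\item There is $K>0$ such that $\E\norm{\xi_n}\le K+K\cost_\al\xi$ for all $\xi$.
\item There is $K>0$ such that $\Prob(\norm{\xi_n}\ge1)\le\frac12+K\cost_\al\xi$ for all $\xi$.
\item There are $\tau\in(0,1]$ and $\gamma>0$ with $4\gamma<(\tau/2)^\al$ such that $\Prob(\norm{\xi_n}\ge1)\le\frac12+\gamma\len\xi$ whenever $\mesh\xi\le\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (a) and put $u(x)=\sup_\xi\bigl(\E\norm{x+\xi_n}-K\cost_\al\xi\bigr)$.
This function is convex and even, and $\norm x\le u(x)\le\norm x+K$.
By Lemma~\ref{l:env} with $w=-\norm\cdot$, it is continuous and
\[
u(x+v)+u(x-v)-2u(x)\le4K\norm v^{1+\al}.
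\]
Let $\tn\cdot$ be the equivalent norm with unit ball $\{u\le K+1\}$.
As $u(0)\le K$, convexity gives $u(y)\ge K+\tn y$ whenever $\tn y\ge1$.
Let $\tn x=1$, so that $u(x)=K+1$, and let $x^*$ be a functional norming $x$ for $\tn\cdot$.
If $x^*(v)=0$, then $\tn{x\pm v}\ge1$, and hence
\[
\tn{x+v}-1\le\tn{x+v}+\tn{x-v}-2\le4K\norm v^{1+\al}.
\]
For $\tn h\le\frac12$ write $x+h=(1+x^*(h))(x+v)$, where $x^*(v)=0$ and $\tn v\le4\tn h$.
We get $\tn{x+h}\le1+x^*(h)+C\tn h^{1+\al}$ with $C$ independent of $x$ and $h$.
Adding the same inequality for $-h$ gives the required estimate, which for $\tn h>\frac12$ is trivial.

(b)$\Rightarrow$(a)
Lemma~\ref{l:sample} with $R=1$ and $\psi(t)=Kt^{1+\al}$ gives $\E\norm{\xi_n}\le\len\xi'\le3+(4K+1)\cost_\al\xi$.

(c)$\Rightarrow$(a)
Put $\la=2/\tau\ge2$ and choose $\beta>\al$ with $4\gamma\le\la^{-\beta}$.
Let $s>0$ and $R=s/\tau$.
By scaling, Lemma~\ref{l:sample} applies with $\psi(t)=\gamma t/R$ for $t\le s$ and $\psi(t)=+\infty$ for $t>s$.
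So any $\xi$ with $\mesh\xi\le s$ can be replaced by $\xi'$ with the same last term and with
\[
\mesh\xi'\le\la s,\qquad\len\xi'\le\tfrac32\la s+\la^{-\beta}\len\xi.
\]
By induction, after $m$ such replacements the length is at most $3\la^ms+\la^{-m\beta}\len\xi$.
Thus
\begin{equation}\label{e:iter}
\E\norm{\xi_n}\le3\la^ms+\la^{-m\beta}\len\xi\quad\text{whenever $\mesh\xi\le s$ and $m\ge0$.}
\end{equation}

Now let $\xi$ be arbitrary.
Put $I_0=(1,+\infty)$ and $I_j=(\la^{-j},\la^{1-j}]$ for $j\ge1$, and let
\[
d_k^j=\one_{\{\norm{\Delta_k\xi}\in I_j\}}\Delta_k\xi,\qquad c_j=\E\sum_k\norm{d_k^j}^{1+\al}.
\]
Let $\xi^j$ be the martingale starting at $0$ with steps $d_k^j-\E(d_k^j\mid\mathcal F_{k-1})$.
Then $\xi=\sum_j\xi^j$, $\sum_jc_j=\cost_\al\xi$, and $\len\xi^j\le2\la^{j\al}c_j$.
In particular $\E\norm{\xi^0_n}\le2c_0$.
For $j\ge1$ we have $\mesh\xi^j\le2\la^{1-j}$, so \eqref{e:iter} with $m=\lceil j\al/\beta\rceil$ gives
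\[
\E\norm{\xi_n^j}\le6\la^{2-j(1-\al/\beta)}+2c_j.
\]
Summing over $j$ yields (a).
\end{proof}

\begin{proposition}\label{p:main}
Let $Y$ be a Banach space, $\om\ne0$ a concave modulus, and $K\ge1$.
Suppose that
\begin{equation}\label{e:star}
\E\,\om(\norm{\xi_n})\le K\om(\rho)+\frac K\rho\cost_\om\xi
\end{equation}
for every $\rho>0$ and every martingale $\xi$ in $Y$ starting at $0$.
Then there is $\al\in(0,1]$ such that $Y$ is $(1+\al)$-smoothable and $\om$ is of upper type $\al$.
\end{proposition}
\begin{proof}
For $r>0$ put $\sigma_r(t)=\om(rt)/\om(r)$.
Applying \eqref{e:star} to $r\xi$ with $\rho=r\theta$ and dividing by $\om(r)$, we get
\begin{equation}\label{e:scaled}
\Prob(\norm{\xi_n}\ge1)\le K\sigma_r(\theta)+\frac K\theta\cost_{\sigma_r}\xi\quad\text{for all $r,\theta>0$.}
\end{equation}
Note that $\cost_{\sigma_r}\xi\le\sigma_r(\tau)\len\xi$ if $\mesh\xi\le\tau$.
Let $A$ be the set of $\al\in[0,1]$ such that $\om$ is of upper type $\al$, and let $\beta=\inf A$.
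Then $1\in A$, $(\beta,1]\subset A$, and $0\notin A$ because $\om(0+)=0$.
We distinguish three cases.

\emph{Case 1: $\beta=0$.}
Take $r=1$.
Choose $\theta$ with $K\sigma_1(\theta)\le\frac12$, and then $\tau\le1$ with $\gamma=K\sigma_1(\tau)/\theta<\frac14$.
By \eqref{e:scaled}, condition (c) of Lemma~\ref{l:crit} holds for a sufficiently small $\al>0$, and $\al\in A$.

\emph{Case 2: $\beta>0$ and $\beta\notin A$.}
Then $\beta<1$.
Put $\theta=(2K)^{-1/\beta}<1$ and $\ve=\theta/(16K)$.
Since $\beta\notin A$, there are $0<s<t$ with $\om(s)s^{-\beta}\le\ve\,\om(t)t^{-\beta}$.
Let $r$ be a point at which $u\mapsto\om(u)u^{-\beta}$ attains its maximum on $[s,t]$, and put $\tau=s/r$.
Then
\[
\sigma_r(\tau)\le\ve\tau^\beta\qquad\text{and}\qquad\sigma_r(u)\le u^\beta\quad\text{for $u\in[\tau,1]$.}
\]
By concavity $\tau\le\sigma_r(\tau)\le\ve\le\theta$, so $K\sigma_r(\theta)\le K\theta^\beta=\frac12$.
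The number $\gamma=K\sigma_r(\tau)/\theta$ satisfies $4\gamma\le\tau^\beta/4<(\tau/2)^\beta$.
Since the last inequality is strict, condition (c) holds for some $\al\in(\beta,1]\subset A$.

\emph{Case 3: $\beta\in A$.}
Then $\beta>0$.
Let $C\ge1$ be the constant in the definition of upper type $\beta$, and put $\theta=(4CK)^{-1/\beta}<1$.
Fix $\xi$, and choose $\tau\in(0,\theta]$ smaller than all non-zero values of the variables $\norm{\Delta_k\xi}$.

We claim that $\sigma_r(\tau)\le2\tau^\beta$ for some $r$.
If not, pick $\beta'\in(0,\beta)$ with $\tau^{\beta'}\le2\tau^\beta$.
Then $\om(r)\le\tau^{-\beta'}\om(r\tau)$ for all $r$.
Iteration gives $\om(\la t)\le\tau^{-\beta'}\la^{\beta'}\om(t)$ for all $\la\ge1$ and $t\ge0$, so $\beta'\in A$, a contradiction.

For this $r$ and every $u\ge\tau$ we have $\sigma_r(u)\le C(u/\tau)^\beta\sigma_r(\tau)\le2Cu^\beta$.
So \eqref{e:scaled} gives
\[
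\Prob(\norm{\xi_n}\ge1)\le\frac12+\frac{2CK}\theta\cost_\beta\xi.
\]
The constant does not depend on $\xi$, hence condition (b) holds with $\al=\beta$.
\end{proof}

We shall obtain \eqref{e:star} by extending functions built from the following one.
Products of spaces carry the maximum norm.

\begin{lemma}\label{l:test}
Let $Y$ be a normed linear space, $\om$ a concave modulus, $S\subset Y$ a non-empty finite set, and $\ve>0$.
There are $R>0$ and a differentiable $q\colon\R^2\times Y\to\R$ such that $Dq$ is bounded and Lipschitz, $\om_q\le2\om$, $q(w,y)=0$ for $\norm w\ge R$, and $|q(0,y)-\om(\norm y)|\le\ve$ for $y\in S$.
\end{lemma}
\begin{proof}
Using norming functionals, find a linear $T\colon Y\to\ell_\infty^m$ with $\norm T\le1$ and $\norm{Ty}=\norm y$ for $y\in S$.
Let $d=\max_{y\in S}\norm y$ and
\[
q_0(w,v)=\max\bigl\{\om(\min\{\norm v,d\})-\om(\norm w),\,0\bigr\},\qquad(w,v)\in\R^2\times\ell_\infty^m.
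\]
This function is bounded, it vanishes for $\norm w\ge d$, and $\om_{q_0}\le2\om$ by sub-additivity.
Let $q_1$ be its convolution with a $C^\infty$-smooth probability density supported in a sufficiently small ball around $0$.
Put $q(w,y)=q_1(w,Ty)$.
\end{proof}

\section{\texorpdfstring{The $C^{1,\om}$ case}{The C1omega case}}\label{sec:om}

\begin{proof}[Proof of Theorem~\ref{t:trace}]
$\Rightarrow$
Let $F$ extend the jet and $\om_{DF}\le K\om$.
Apply \eqref{e:Taylor} to the first step of a walk $\xi$ and \eqref{e:mart} to the others.
This gives $|\E F(\xi_n)-\E P_{\xi_0}(\xi_1)|\le K\cost_\om\xi$.
The same holds for $\eta$, and \eqref{e:trace} follows.

$\Leftarrow$
For a finitely supported probability measure $\mu$ on $X$ put
\[
a(\mu)=\sup\bigl(\E P_{\xi_0}(\xi_1)-K\cost_\om\xi\bigr),\qquad b(\mu)=\inf\bigl(\E P_{\xi_0}(\xi_1)+K\cost_\om\xi\bigr),
\]
where $\xi$ runs over the walks from $E$ whose last term has distribution $\mu$.
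Such walks exist, since the first step is arbitrary.
By \eqref{e:trace} we have $a\le b$, so both functions are finite.
Two walks can be given the same number of steps by repeating the last term, and choosing between them by tossing a coin produces a walk again.
Hence $a$ is concave and $b$ is convex.

Let $S\subset X$ be finite, and restrict $a$ and $b$ to the simplex of probability measures on $S$.
Separate the hypograph of $a$ from the strict epigraph of $b$ by a hyperplane.
It cannot be vertical, as both sets project onto the whole simplex.
So there is $w\colon S\to\R$ such that
\begin{equation}\label{e:w}
a(\mu)\le\int w\,\mathrm d\mu\le b(\mu)
\end{equation}
for all $\mu$ supported in $S$.
By the compactness of $\prod_{x\in X}[a(\delta_x),b(\delta_x)]$, a single $w\colon X\to\R$ satisfies \eqref{e:w} for all finitely supported $\mu$.

With $\xi$ now running over martingales starting at $x$, define
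\[
h(x)=\inf\bigl(\E w(\xi_n)+K\cost_\om\xi\bigr),\qquad H(x)=\sup\bigl(\E w(\xi_n)-K\cost_\om\xi\bigr).
\]
Constant martingales show that $h\le w\le H$.
For $z\in E$ the sequence $(z,\xi_0,\dots,\xi_n)$ is a walk from $E$, so \eqref{e:w} implies
\begin{equation}\label{e:squeeze}
P_z(x)-K\norm{x-z}\,\om(\norm{x-z})\le h(x)\le H(x)\le P_z(x)+K\norm{x-z}\,\om(\norm{x-z}).
\end{equation}
In particular $h$ and $H$ are bounded on bounded sets.
By Lemma~\ref{l:env}, applied to $w$ and $-w$, they are continuous, $h$ is $2K\om$-semiconvex, and $H$ is $2K\om$-semiconcave.
Theorem~\ref{t:insert} gives $F$ between $h$ and $H$ with $\om_{DF}\le8K\om$.
By \eqref{e:squeeze}, $F(z)=f(z)$ and $DF(z)=G(z)$ for every $z\in E$.

The last assertion follows because $C^{1,+}(X)=\bigcup_{\om\in\M}C^{1,\om}(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We first reduce to concave moduli.
Statement (i) implies that $\om$ is equivalent to a concave modulus by Fact~\ref{f:concave}, and (ii) trivially implies (iii).
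Assume (iii) and fix a unit vector $e$.
On $E=\{0\}\cup\{2^{j+1}e;\ j\in\mathbb Z\}$ define $G=0$, $f(0)=0$, and $f(2^{j+1}e)=2^j\om(2^j)$.
The point $2^{j+1}e$ is at distance at least $2^j$ from the rest of $E$, so this jet satisfies $\WG$.
Let $F\in C^{1,\om}(X)$ extend $f$, and let $\sigma=\om_{DF}$.
Letting $j\to-\infty$ we see that $DF(0)[e]=0$, so \eqref{e:Taylor} gives $\om(2^j)\le2\sigma(2^{j+1})$.
Since $\sigma$ is sub-additive, $\om(t)\le2\sigma(4t)\le8\sigma(t)$ for all $t$.
Thus $\om$ is equivalent to $\sigma$, and so to a concave modulus.
Statements (i)--(iii) depend only on the equivalence class of $\om$, so from now on $\om$ is concave.

\smallskip
(i)$\Rightarrow$(ii)
After renorming, the derivative $J$ of the norm is $\al$-Hölder on the unit sphere with a constant $L$, by Lemma~\ref{l:known}(ii).
The function $\nu(x)=\int_0^{\norm x}\om$ has $D\nu(0)=0$ and $D\nu(x)=\om(\norm x)J(x/\norm x)$ for $x\ne0$.
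For distinct non-zero $x,y$ and $t=\norm{x-y}$ we have $\bigl\|x/\norm x-y/\norm y\bigr\|\le2t/\norm y$, so
\[
\norm{D\nu(x)-D\nu(y)}\le\om(t)+\om(\norm y)\min\bigl\{2,\,L(2t/\norm y)^\al\bigr\}.
\]
The last term is at most $2\om(t)$ if $\norm y\le t$.
Otherwise it is at most $2CL\om(t)$, since $\om$ is of upper type $\al$.
Hence $\om_{D\nu}\le A\om$ with $A=3+2CL$.

Let a jet satisfy $\WG$ with constant $M$, and put $h(x)=\sup_{z\in E}\bigl(P_z(x)-6M\nu(x-z)\bigr)$.
By Lemma~\ref{l:known}(iii), $|h(x)-P_z(x)|\le6M\nu(x-z)$ for all $z\in E$ and $x\in X$.
If $\xi$ is a walk from $E$, then $\E P_{\xi_0}(\xi_1)=\E P_{\xi_0}(\xi_n)$.
Using also $\nu(x)\le\norm x\om(\norm x)$ and \eqref{e:mart} for the martingale $(\xi_k-\xi_0)_{k\ge1}$, we get
\[
|\E h(\xi_n)-\E P_{\xi_0}(\xi_1)|\le6M\,\E\nu(\xi_n-\xi_0)\le6MA\cost_\om\xi.
\]
So \eqref{e:trace} holds with $K=6MA$, and Theorem~\ref{t:trace} gives an extension with $\om_{DF}\le48MA\om$.
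Note that for a Euclidean norm we may take $\al=C=L=1$, so that $A=5$.

\smallskip
(iii)$\Rightarrow$(iv) follows from Lemma~\ref{l:known}(i), and (iv)$\Rightarrow$(v) is trivial.

\smallskip
(v)$\Rightarrow$(i)
If $\dim X<\infty$, take $\al=1$.
Otherwise we may assume, after renorming, that $X=\R^2\times\R\times Y$.
Write its points as $x=(w,s,y)$ with $w=(a,b)$, and let $e^*(x)=s$.
The set
\[
U=\{(a,b,s,y);\ b>0,\ |s|+a^2/b<1\}
\]
is open and convex.
Near the points $(w_t,0,y)\in\overline U$, where $w_t=(t,t^2)$, it becomes arbitrarily thin in the direction of $s$ as $t\to+\infty$.
By Fact~\ref{f:open}(i) there is $K\ge1$ such that every $f$ on $U$ with $\om_{Df}\le6\om$ has an extension $F$ with $\om_{DF}\le K\om$.

Let $\xi$ be a martingale in $Y$ starting at $0$, and let $\ve>0$.
Take $q$ and $R$ from Lemma~\ref{l:test} for the set $S$ of all values of $\xi$.
Put $\Lambda=\sup\norm{Dq}$, and let $L\ge\Lambda$ be a Lipschitz constant of $Dq$.
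Since $\om_q\le2\om$, the finite number $\Lambda$ is at most $2\lim_{u\to0+}\om(u)/u\in(0,+\infty]$.
So there is $\delta>0$ such that
\[
\Lambda u\le3\om(u)\quad\text{for $0\le u\le2\delta$,}\qquad\text{and}\qquad2\delta L\le\om(1).
\]
Choose $t>R$ with $1-(t-R)^2/(t^2+R)\le\delta$.
Then $|s|\le\delta$ at all points of $U$ with $\norm{w-w_t}\le R$.

Put $Q(x)=q(w-w_t,y)$ and $f(x)=sQ(x)$.
On $U$ we have $Df=Qe^*+sDQ=Qe^*+\tilde sDQ$, where $\tilde s$ is $s$ truncated to $[-\delta,\delta]$.
Hence for $x,x'\in U$ and $u=\norm{x-x'}$,
\[
\norm{Df(x)-Df(x')}\le2\om(u)+\Lambda\min\{u,2\delta\}+2\delta L\min\{u,1\}\le6\om(u).
\]
Let $F$ be an extension of $f$ from $U$ with $\om_{DF}\le K\om$.
By continuity, $F(w_t,0,y)=0$ and $DF(w_t,0,y)=q(0,y)e^*$ for all $y\in Y$.
So for every $\rho>0$, inequalities \eqref{e:Taylor} and \eqref{e:mart} give
\[
|F(w_t,\rho,y)-\rho\,q(0,y)|\le K\rho\,\om(\rho),\qquad\E F(w_t,\rho,\xi_n)-F(w_t,\rho,0)\le K\cost_\om\xi.
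\]
Combining them we obtain
\[
\E\,\om(\norm{\xi_n})-2\ve\le\E q(0,\xi_n)-q(0,0)\le2K\om(\rho)+\frac K\rho\cost_\om\xi.
\]
As $\ve$ was arbitrary, \eqref{e:star} holds with $2K$.
Proposition~\ref{p:main} gives (i) for $Y$, and therefore for $X$.

\smallskip
(ii)$\Rightarrow$(vi)
Take $k=2$.
By \eqref{e:Taylor}, the hypothesis in (vi) implies $\WG$ with $M=1$.

(vi)$\Rightarrow$(ii)
Let a jet on $E$ satisfy $\WG$ with constant $M$, and let $S\subset E$ have at most $k$ points.
Let $W\subset X^*$ be spanned by $G(S)$ and by one norming functional for the difference of each pair of points of $S$.
Then $\dim W\le k^2$.
The canonical map $T\colon X\to W^*$ has norm at most one and preserves distances in $S$.
It carries the jet on $S$ to a jet on $T(S)\subset W^*$ satisfying $\WG$ with the same constant.
By John's theorem, $W^*$ is $k$-isomorphic to a Euclidean space.
So the proof of (i)$\Rightarrow$(ii) gives an extension $F$ on $W^*$ with $\om_{DF}\le C_kM\om$, where $C_k$ depends only on $k$.
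The function $F\circ T$ extends the jet from $S$ with the same bound.
Now apply (vi) to the original jet divided by $C_kM$.
\end{proof}

For instance, in an infinite-dimensional space $L_p(\mu)$, $1<p\le2$, the Whitney--Glaeser theorem holds exactly for the moduli of upper type $p-1$.
The size of $\om$ near zero does not decide the matter, as the following example shows.

\begin{example}\label{ex:bump}
Let $a_n=1/n!$, $t_n=e^{-(n+1)!}$, and $\om(t)=\sum_{n\ge1}a_n\min\{1,t/t_n\}$.
This is a concave modulus.
For $t_{n+1}\le t\le t_n$ we have $\om(t)\ge a_{n+1}\ge1/\log(1/t)$.
Every super-reflexive space has a $C^{1,\al}$-smooth bump function for some $\al>0$ (by \cite{Pi}), and hence a $C^{1,\om}$-smooth one.
On the other hand, for $n\ge2$,
\[
\om(t_n/n)\le e\,\frac{t_n}{t_{n-1}}+\frac{a_n}n+\sum_{m>n}a_m\le\frac{5a_n}n\le\frac5n\,\om(t_n).
\]
So $\om$ is not of upper type $\al$ for any $\al<1$.
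The extension theorem for this $\om$ therefore holds only in $2$-smoothable spaces.
\end{example}

\section{\texorpdfstring{The $C^{1,+}$ case}{The C1+ case}}\label{sec:plus}

\begin{proof}[Proof of Theorem~\ref{t:plus}]
(i)$\Rightarrow$(ii) follows from Theorem~\ref{t:main}, (ii)$\Rightarrow$(iii) from Lemma~\ref{l:known}(i), and (iii)$\Rightarrow$(iv) is trivial.

(iv)$\Rightarrow$(i)
After renorming, $X=\R\times Y$, $e^*(s,y)=s$, and $U=(-1,1)\times Y$.
By Fact~\ref{f:open}(ii) and sub-additivity, there is $K$ such that every $f$ on $U$ with $5$-Lipschitz derivative has an extension $F\in C^{1,+}(X)$ with $\om_{DF}(t)\le Kt$ for all $t\ge1$.

Let $\xi$ be a martingale in $Y$ starting at $0$.
Apply Lemma~\ref{l:test} with $\om(t)=t$, $\ve=1$, and the set of all values of $\xi$, and put $g=q(0,\cdot)$.
Then $g$ is $2$-Lipschitz and $Dg$ is $L$-Lipschitz for some $L$.
Choose $r\ge\max\{1,L\}$ so large that all non-zero steps of $r\xi$ have norm at least one.
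The derivative of $f(s,y)=s\,r\,g(y/r)$ is Lipschitz on $U$ with constant $2+2+L/r\le5$.
Let $F$ be an extension as above.
Since $F(0,ry)=0$ and $DF(0,ry)=rg(y)e^*$, inequalities \eqref{e:Taylor} and \eqref{e:mart} give
\[
|F(r,ry)-r^2g(y)|\le Kr^2,\qquad\E F(r,r\xi_n)-F(r,0)\le Kr^2\cost_1\xi.
\]
Therefore $\E\norm{\xi_n}\le2+\E g(\xi_n)-g(0)\le2+2K+K\cost_1\xi$.
By Lemma~\ref{l:crit}(a) the space $Y$ is $2$-smoothable, and so is $X$.
\end{proof}

The next proof uses the mappings $x\mapsto h\circ x$, which Belitskii and Rayskin \cite{BR} employ as a substitute for bump functions in $C(K)$.
Related statements for mappings with bounded derivatives appear in \cite{Ra}.
We sum a series of such compositions in order to reach the boundary of the ball.

\begin{proof}[Proof of Theorem~\ref{t:bounded}(a)]
Let $f\in C^{1,+}(U(0,1))$ and $\sigma=\om_{Df}$.
Then $\Lambda=\sup\norm{Df}$ is finite.
Choose $0=\rho_0<\rho_1<\dotsb$ tending to $1$ so quickly that the numbers $\ve_k=\Lambda(1-\rho_k)+\sigma(1-\rho_k)$ are summable.
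On $V_k=U(0,1/\rho_{k+1})$ define
\[
g_k(x)=f(\rho_{k+1}x)-f(\rho_kx).
\]
Then $g_k\in C^{1,+}(V_k)$ and $g_k(0)=0$.
Since $\norm{\rho_{k+1}x-\rho_kx}\le1-\rho_k$ on $V_k$, we have $\norm{Dg_k}\le\ve_k$.

Take $h_k\in C^2(\R)$ such that $h_k(t)=t$ on $[-1,1]$, $|h_k'|\le1$, $h_k''$ is bounded, and $\sup|h_k|<1/\rho_{k+1}$.
The mapping $H_k(x)=h_k\circ x$ sends $X$ into $V_k$ and is the identity on the unit ball.
It is Fréchet differentiable with $DH_k(x)[v]=(h_k'\circ x)v$, so $\norm{DH_k}\le1$ and $DH_k$ is Lipschitz.
Thus $g_k\circ H_k\in C^{1,+}(X)$, this function vanishes at $0$, and its derivative is bounded by $\ve_k$.
It follows that
\[
F=f(0)+\sum_{k\ge0}g_k\circ H_k
\]
is Lipschitz, and that $DF$ is a uniform limit of uniformly continuous mappings.
For $\norm x<1$ the series telescopes to $F(x)=\lim_kf(\rho_kx)=f(x)$.
\end{proof}

For part (b) we need well separated sign vectors which, after adding noise, cannot be told from uniformly random signs.
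The lemma below is a standard random coding argument; its second property is an instance of Wyner's soft covering lemma \cite{Wy}.
Fix $\rho=1/20$.
For $a\in[-1,1]^N$ let $\E_a$ denote the expectation over $w\in\{-1,1\}^N$ with independent coordinates of means $a_i$.

\begin{lemma}\label{l:code}
For all large $N$ there is a non-empty set $C_N\subset\{-1,1\}^N$ such that $|\sum_ic_ic_i'|\le N/4$ for distinct $c,c'\in C_N$, and such that the functions
\[
\phi_N(w)=\frac1{|C_N|}\sum_{c\in C_N}\prod_{i=1}^N(1+\rho c_iw_i)
\]
satisfy $\E_0|\phi_N-1|\to0$ as $N\to\infty$.
\end{lemma}
\begin{proof}
Choose $m=\lceil e^{N/100}\rceil$ sign vectors independently and uniformly.
By Hoeffding's inequality, the probability that some two of them violate the first condition is at most $m^2e^{-N/32}$, which tends to $0$.
For fixed $w$ the $m$ products are independent, with mean $1$ and second moment $(1+\rho^2)^N$.
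So the mean of $\E_0(\phi_N-1)^2$ over the choice of the vectors is at most $(1+\rho^2)^N/m\le e^{-3N/400}$.
By Markov's inequality, for large $N$ some choice satisfies the first condition and $\E_0(\phi_N-1)^2\le2e^{-3N/400}$.
\end{proof}

Theorem~\ref{t:bounded}(b) is the case $p=1$ of the following proposition.
For $X=c_0$ a non-extendable smooth function on a bounded convex set was found earlier by Hájek; see \cite[Remark~60]{JKZ}.

\begin{proposition}\label{p:code}
Let $1\le p<2$, and suppose that for some $\kappa$ and every $n$ the Banach space $X$ has a subspace $\kappa$-isomorphic to $\ell_p^n$.
Then there are an equivalent norm with open unit ball $U$ and a function $f\in C^{1,1}(U)$ which has no extension $F\in C^{1,+}(X)$ with $\om_{DF}(t)=o(t^{p-1})$ as $t\to0+$.
\end{proposition}
\begin{proof}
Every closed subspace of finite codimension $m$ also contains $\kappa$-isomorphic copies of all $\ell_p^n$.
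To see this, split the basis of a copy of $\ell_p^{n(m+1)}$ into $n$ blocks of length $m+1$, and choose a non-zero vector of the subspace in the span of each block.

By induction on large $N$ we construct linear maps $T_N\colon\R^N\to X$ and functionals $g_c$, $c\in C_N$.
Let $Z$ be the span of the ranges of the earlier maps.
Choose finitely many norm-one functionals whose maximal absolute value at each $z\in Z$ is at least $\norm z/2$.
In the common kernel of these and of all earlier $g_c$, find the range of a map $T_N$ with
\[
\kappa^{-1}N^{-1/p}\norm a_p\le\norm{T_Na}\le N^{-1/p}\norm a_p,\qquad a\in\R^N.
\]
For $z\in Z$ we have $\norm z\le2\norm{z+T_Na}$, so $\norm{T_Na}\le3\norm{z+T_Na}$.
For $c\in C_N$ define
\[
g_c(z+T_Na)=\frac1{\rho N}\sum_ic_ia_i,\qquad x_c=\rho\,T_Nc.
\]
By Hölder's inequality $g_c$ has norm at most $\Gamma=3\kappa/\rho$, and we extend it to $X$ with the same norm.
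Now let $c,c'$ range over $\bigcup_NC_N$.
Then $\norm{x_c}\le\rho$, $g_c(x_c)=1$, and $|g_c(x_{c'})|\le\frac14$ for $c\ne c'$.

The set
\[
U=\Bigl\{x\in X;\ \norm x<1,\ \sup_{c\ne c'}\bigl(|g_c(x)|+|g_{c'}(x)|\bigr)<\tfrac32\Bigr\}
\]
is the open unit ball of an equivalent norm, and it contains all $x_c$.
Take $\chi\in C^2(\R)$ with $\chi''$ bounded, $\chi=0$ on $(-\infty,\frac45]$, and $\chi(1)=1$.
Put $f=\sum_c\chi\circ g_c$ on $U$.
At each $x\in U$ at most one $c$ has $g_c(x)>\frac34$, and the terms with $g_c(x)\le\frac34$ vanish on $U(x,1/(20\Gamma))$.
So $f$ is differentiable, and at most two terms contribute to $Df(x)-Df(y)$.
Hence $f\in C^{1,1}(U)$.
Moreover $f(0)=0$ and $f(x_c)=1$.

Suppose that $F$ is an extension as in the statement; it is bounded on $B_X$.
Let $a\in[-1,1]^N$.
Under $\E_a$, the sequence $\xi_k=T_N(w_1,\dots,w_k,a_{k+1},\dots,a_N)$ is a martingale in $B_X$ which starts at $T_Na$ and has mesh at most $2N^{-1/p}$.
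By \eqref{e:mart},
\[
|\E_aF(T_Nw)-F(T_Na)|\le\delta_N,\qquad\text{where }\delta_N=2N^{1-1/p}\om_{DF}(2N^{-1/p})\to0.
\]
Averaging this over $a=\rho c$, $c\in C_N$, gives $|\E_0[\phi_N(w)F(T_Nw)]-1|\le\delta_N$.
Taking $a=0$ gives $|\E_0F(T_Nw)|\le\delta_N$.
Therefore
\[
1\le2\delta_N+\E_0|\phi_N-1|\cdot\sup_{B_X}|F|\to0,
\]
a contradiction.
\end{proof}

\begin{remark}\label{r:open}
If $X$ is super-reflexive, then $C^{1,+}$-smooth functions extend from all bounded open convex sets \cite[Corollary~57(b)]{JKZ}.
A Banach lattice which does not contain $\ell_1^n$'s uniformly is super-reflexive \cite[Section~1.f]{LT}.
So by Theorem~\ref{t:bounded}(b) this extension property characterises super-reflexivity among Banach lattices.
We have not been able to decide whether it does so among all Banach spaces.
The remaining case is that of non-super-reflexive spaces of non-trivial Rademacher type.
\end{remark}

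\end{document}
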